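\documentclass[conference]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}

\title{On the Unbounded Feedback Gain of Gaussian Broadcast Channels with Independent Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feedback can at most double the capacity of a Gaussian point-to-point channel, and the sum capacity of a Gaussian multiple-access channel. For scalar Gaussian broadcast channels without fading, unbounded gains have been known only when the receiver noises are correlated. We show that no universal factor bounds the gain in the capacity region even when the noises are white and independent. Let $\Lambda$ be the ratio of the largest to the smallest noise variance, and let each feedback link have $\nu$ times the noise variance of its forward link. Then the largest factor by which feedback can enlarge the region is $\Theta(1+\ln\min\{\Lambda,2+1/\nu\})$. With perfect feedback and enough receivers at each noise level, Sato's region becomes achievable, and it is within a factor of four of the capacity region.
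\end{abstract}

\section{Introduction}

A classical result of Pinsker and Ebert says that feedback can at most double the capacity of an additive Gaussian noise channel~\cite{Ebert,CoverPombra}. Thomas~\cite{Thomas} proved the same bound for the sum capacity of the white Gaussian multiple-access channel (MAC) with any number of users, and Ordentlich~\cite{Ordentlich} gave a factor-of-two bound for MACs with colored noise. Kramer~\cite{Kramer21} later showed that the best constant in Thomas' bound is about $1.54$.

Less is known for the Gaussian broadcast channel (GBC). Feedback is useless when the channel is physically degraded~\cite{ElGamal81}, but helps when the noises are independent~\cite{OzarowLeung}. For $K$ receivers with independent noises of equal variance, the linear codes of~\cite{Kramer02,AMF} match the sum rate of the dual MAC, so they gain a factor of at most about $1.54$. Nonlinear schemes were developed in~\cite{ShayevitzWigger,VenkPradhan,WuWigger}. For two receivers and passive noisy feedback, the channels with no gain at all were identified in~\cite{PillaiPrabhakaran,Ravi}. Perfectly correlated noises can double the pre-log~\cite{GLSW}, and can multiply it by $K$ when there are $K$ receivers~\cite{AMF}. For independent noises, to our knowledge, it has remained open whether the gain is bounded by a universal constant.

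This paper shows that it is not, and finds the order of the largest gain. The gain is logarithmic in the spread of the noise variances or in the accuracy of the feedback, whichever is smaller. With $K$ receivers it can be of order at least $\ln\ln K$.

We also show that perfect feedback achieves Sato's region~\cite{Sato} when every noise level is shared by many receivers. For discrete channels, Sato's region was recently shown to be the capacity region under non-signaling assistance~\cite{YaoJafar}. Here it is reached by ordinary feedback. One consequence is that feedback can save an arbitrarily large factor in power, at any transmit power.

Our scheme rests on the following observation. It is expensive to teach a packet to a given weak receiver. It costs almost nothing to teach it to \emph{some} weak receiver out of very many, and feedback reveals which one has learned it. Using overheard packets as side information is familiar from erasure channels~\cite{GT,Wang}, and serving a receiver that happens to be favored is familiar from multiuser diversity~\cite{KnoppHumblet}. Our channel has neither erasures nor fading, and the favorable event is a large deviation of the additive noise. Once the side information is in place, we use the code of~\cite{Wu07,KramerShamai} for receivers that know some of the messages.

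Section~\ref{sec:model} sets up the model. Section~\ref{sec:gain} determines the order of the largest gain. Section~\ref{sec:sato} treats perfect feedback with many receivers, and Section~\ref{sec:conc} lists what remains open. Two lemmas are proved in the appendix.

\section{System Model}\label{sec:model}

Receiver $k\in\{1,\dots,K\}$ observes
\[
Y_{k,t}=X_t+Z_{k,t},\qquad Z_{k,t}\sim\cN(0,v_k),
\]
where $0<v_1\le\dots\le v_K$. After time $t$ the transmitter observes $Y_{k,t}+F_{k,t}$ for every $k$, where $F_{k,t}\sim\cN(0,\nu v_k)$. All noise variables are independent. The case $\nu=0$ is perfect feedback.

The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$ in nats. The input $X_t$ is a function of the messages and the past feedback, and $\sum_{t=1}^n\E X_t^2\le nP$. Receiver $k$ decodes $W_k$ from $Y_k^n=(Y_{k,1},\dots,Y_{k,n})$. The capacity region $\cC_\nu(P)$ is the closure of the set of rate vectors achievable with vanishing average error probability.

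Let $\cC(P)$ be the capacity region without feedback, and let $C(x)=\frac12\ln(1+x)$. By~\cite{Bergmans}, $R\in\cC(P)$ if and only if
\begin{equation}\label{eq:sup}
R_k\le C\Big(\frac{P_k}{v_k+\sum_{i<k}P_i}\Big),\quad k=1,\dots,K,
\end{equation}
for some $P_k\ge0$ with $\sum_kP_k\le P$. Solving for the powers gives the equivalent condition
\begin{equation}\label{eq:power}
\int_0^\infty\!\big(e^{2\bar R(w)}-1\big)\,dw\le P,\qquad \bar R(w)=\!\!\sum_{k:\,v_k>w}\!\!R_k .
\end{equation}
Since $e^x-1\ge x$, every $R\in\cC(P)$ satisfies
\begin{equation}\label{eq:energy}
\textstyle\sum_k v_kR_k\le P/2 .
\end{equation}

\begin{defn}
The feedback gain of a channel is the smallest $\gamma\ge1$ such that $\cC_\nu(P)\subseteq\gamma\,\cC(P)$. We write $\Gamma(\Lambda,\nu)$ for the supremum of the gain over all $K$, all $P$, and all variances with $v_K/v_1\le\Lambda$.
\end{defn}

\section{The Largest Feedback Gain}\label{sec:gain}

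Our main result determines $\Gamma$ up to a constant factor.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that, for all $\Lambda\ge1$ and $\nu\ge0$,
\[
c\,(1+\ln L)\le\Gamma(\Lambda,\nu)\le8\,(1+\ln L),
\]
where $L=\min\{\Lambda,\,2+1/\nu\}$ and $1/0=\infty$. Moreover, for every $K\ge3$, some $K$-receiver channel with perfect feedback has gain at least $c\ln\ln K$.
\end{theorem}

Thus an unbounded gain requires both widely spread noise variances and accurate feedback, and the two together suffice. The feedback need not be perfect: for a fixed $\nu>0$, the largest gain over all channels is finite and grows like $\ln(1/\nu)$ as $\nu\to0$. We prove the lower bounds first.

\subsection{Achievability}

We use $m$ classes of $J$ receivers each. The receivers of class $j$ have noise variance $\sigma_j^2$, where $\sigma_1^2<\dots<\sigma_m^2$. The basic step is a \emph{preview}, in which an index is sent with far too little energy for a typical receiver to decode it.

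\begin{lemma}\label{lem:preview}
For each $\epsilon\in(0,1)$ there are constants $\mu,c_0\ge1$, depending only on $\epsilon$, with the following property. Let $\be_1,\dots,\be_M\in\mathbb R^d$ be unit vectors whose pairwise inner products are at most $\kappa\in[0,1)$. Suppose that $a\sigma\be_i$ is sent to $J$ receivers of noise variance $\sigma^2$, where $0<a\le1$, and that
\begin{equation}\label{eq:J}
\ln J\ge c_0\Big(\frac{\ln 2M}{(1-\kappa)a}\Big)^2,\qquad \nu\ln J\le1 .
\end{equation}
Then there is a rule by which each receiver either abstains or guesses $i$, and a rule by which the transmitter selects one receiver from the feedback. Both rules are symmetric in the receivers, and for every $i$:
\begin{enumerate}
\item[(a)] each receiver guesses with probability at most $\mu/J$;
\item[(b)] the selected receiver guesses, and is correct, with probability at least $1-\epsilon$.
\end{enumerate}
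\end{lemma}

The proof is in the appendix. The next lemma turns previews into a feedback code. Write $[M]=\{1,\dots,M\}$.

\begin{lemma}\label{lem:round}
Let $M=M_1\cdots M_m$, and suppose that \eqref{eq:J} holds for some $M$ unit vectors in $\mathbb R^d$, with $a=\sigma_1/\sigma_m$. Suppose there are codewords $\mathbf x(u_1,\dots,u_m)\in\mathbb R^\ell$, $u_j\in[M_j]$, of energy at most $E$, such that for uniform $(u_1,\dots,u_m)$ and each $j$, a receiver of class $j$ that knows $u_1,\dots,u_{j-1}$ decodes $u_j$ with error probability at most $\epsilon$. Then, with power $(E+m\sigma_1^2)/(\ell+md)$, class $j$ achieves the total rate
\begin{equation}\label{eq:rate}
\frac{\big[(1-2\epsilon)\ln M_j-\mu\big]^+}{\ell+md},
\end{equation}
shared equally among its receivers, for all $j$ simultaneously.
\end{lemma}

\begin{IEEEproof}
We describe one round of $\ell+md$ channel uses. The transmitter holds a symbol $U_k\in[M_j]$ for each receiver $k$ of class $j$. Take these symbols to be independent and uniform. Index the unit vectors by $[M_1]\times\dots\times[M_m]$.

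For $j=1,\dots,m$ in turn, the transmitter sends the unit vector indexed by $(u_1,\dots,u_{j-1},1,\dots,1)$, scaled by $\sigma_1$. Lemma~\ref{lem:preview} applies to class $j$, because $a\le\sigma_1/\sigma_j\le1$. The transmitter selects a receiver $k_j$ of this class and sets $u_j=U_{k_j}$. After the $m$ previews it sends $\mathbf x(u_1,\dots,u_m)$.

A receiver $k$ of class $j$ that abstained in the $j$th preview outputs $\hat U_k=\bot$. Any other receiver of the class treats the first $j-1$ coordinates of its guess as $u_1,\dots,u_{j-1}$, decodes $u_j$, and outputs the result as $\hat U_k$. The receivers are not told who was selected.

The index $k_j$ depends only on $u_1,\dots,u_{j-1}$ and on the noise in the $j$th preview. Hence $(u_1,\dots,u_m)$ is uniform, and it is independent of the noise in the last $\ell$ channel uses. So $\hat U_{k_j}=U_{k_j}$ with probability at least $1-2\epsilon$. By symmetry and Lemma~\ref{lem:preview}(a), every receiver $k$ of class $j$ has
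\[
\Pr(\hat U_k=U_k)\ge\frac{1-2\epsilon}{J},\qquad \Pr(\hat U_k\ne\bot)\le\frac{\mu}{J}.
\]
Fano's inequality, applied on the event $\hat U_k\ne\bot$, gives
\[
H(U_k|\hat U_k)\le\Pr(\hat U_k\ne U_k)\ln M_j+\Pr(\hat U_k\ne\bot)\ln2 .
\]
Therefore $I(U_k;\hat U_k)\ge\big((1-2\epsilon)\ln M_j-\mu\big)/J$.

Now repeat the round many times. Give each receiver an independent random codebook with i.i.d.\ uniform entries, which supplies its symbol in every round. Averaged over the codebooks, the pairs $(U_k,\hat U_k)$ are i.i.d.\ across rounds, and the codewords that were not sent are independent of the outputs. Joint typicality decoding thus achieves every rate below $I(U_k;\hat U_k)$ per round. A union bound over the $mJ$ receivers yields good deterministic codebooks. Every round uses energy at most $E+m\sigma_1^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
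Take $\epsilon=1/4$, and fix an integer $M_*$ with $\ln M_*\ge4\mu$. Let
\[
\sigma_j^2=4^{j-1},\qquad \ln M_j=4^{m-j}\ln M_* .
\]
Then $\sigma_j^2\ln M_j$ equals $\Delta=4^{m-1}\ln M_*$ for every $j$, and $M_j\cdots M_m\le M_j^{4/3}$. Use an orthonormal basis of $\mathbb R^M$ for the previews, and the same basis scaled to energy $E=8\Delta$ for the codewords. Thus $d=\ell=M$ and $\kappa=0$.

A receiver of class $j$ that knows $u_1,\dots,u_{j-1}$ must choose among $M_j\cdots M_m$ orthogonal codewords. Each pairwise error probability is at most $e^{-E/4\sigma_j^2}=M_j^{-2}$. Its error probability is therefore at most $M_j^{-2/3}<1/4$.

We have $\ln2M\le2\Delta$ and $a^{-2}=4^{m-1}$. So the first condition in \eqref{eq:J} holds for some $J$ with $\ln J\le c_164^m$, where $c_1\ge1$ is universal. The second condition holds if $c_164^m\nu\le1$.

Let $n_0=(m+1)M$ be the length of a round. Lemma~\ref{lem:round} applies with power $P=9\Delta/n_0$, since $m\le\Delta$. By \eqref{eq:rate}, class $j$ has total rate at least $(\ln M_j)/4n_0$. Hence
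\[
\sum_kv_kR_k\ge\frac{m\Delta}{4n_0}=\frac{mP}{36}.
\]
Comparing with \eqref{eq:energy}, the gain is at least $m/18$.

This construction is admissible for $\Gamma(\Lambda,\nu)$ whenever $L\ge2+c_164^m$. Taking the largest such $m$, and using $\Gamma\ge1$ for small $L$, gives $\Gamma(\Lambda,\nu)\ge c(1+\ln L)$. Finally, the number of receivers satisfies $\ln\ln(mJ)=O(m)$, and adding receivers of rate zero cannot reduce the gain. This proves the bound $c\ln\ln K$.
\end{IEEEproof}

\subsection{Converse}

The transmitter knows its own input, so the feedback tells it exactly $\hat Z_{k,t}=(Z_{k,t}+F_{k,t})/(1+\nu)$. The remainder $Z_{k,t}-\hat Z_{k,t}$ is independent of $\hat Z_{k,t}$ and has variance $\theta v_k$, where $\theta=\nu/(1+\nu)$. It has no influence on the input. As in Pillai and Prabhakaran~\cite{PillaiPrabhakaran}, it may therefore be replaced by any other such noise of the same variance.

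We also need to replace noise that does influence the input. The next lemma gives the price of doing so.

\begin{lemma}\label{lem:swap}
Let $W$, $O$ and $V$ be functions of a random element $\Xi$, with $W$ finite-valued and $V$ real. Let $D\sim\cN(0,\sigma^2)$ be arbitrarily dependent on $\Xi$, and let $N\sim\cN(0,\alpha\sigma^2)$ be independent of $\Xi$, where $0<\alpha<1$. Then
\[
I(W;V+D|O)-I(W;V+N|O)\le\frac{I(D;\Xi)}{1-\alpha}.
\]
\end{lemma}

The proof, given in the appendix, smooths the decoder by reverse hypercontractivity, following~\cite{LvHV,LiuOzgur}.

Fix a code of length $n$ and power $P$, and put $r_k=I(W_k;Y_k^n)/n$. By Fano's inequality it suffices to bound the vector $r$. The variables $\Omega_k=(W_k,\hat Z_k^n)$ are independent across $k$. For a set $\cA$ of receivers and $s>0$, define
\[
\psi(s,\cA)=\frac1{2\pi e}\exp\Big(\frac2n\,h(X^n+N_s^n\,|\,\Omega_\cA)\Big)-s,
\]
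where $N_s^n$ is i.i.d.\ $\cN(0,s)$ and independent of everything else. Set $\psi(0,\cA)=0$. Then $0\le\psi\le P$, and $\psi$ is nonincreasing in $\cA$. It is nondecreasing in $s$ by the conditional entropy power inequality (EPI)~\cite{ElGamalKim}. We use the EPI in the form
\[
e^{2h(V+N|\Omega)/n}\ge e^{2h(V|\Omega)/n}+e^{2h(N)/n}
\]
for $n$-vectors, with $N$ Gaussian and independent of $(V,\Omega)$.

\begin{lemma}\label{lem:outer}
Let $\cA$ and $\cB$ be disjoint sets of receivers. Let $0\le s<w$, with $s\le\theta v_k$ for all $k\in\cB$. Then
\begin{equation}\label{eq:outer}
\sum_{k\in\cB}\Big(1-\frac w{v_k}\Big)^{\!+}r_k\le\frac12\ln\frac{\psi(w,\cA)+w}{\psi(s,\cA\cup\cB)+w}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $k\in\cB$, replace $Z_{k,t}-\hat Z_{k,t}$ by $N_t+H_{k,t}$. Here $N_t\sim\cN(0,s)$ is common to these receivers, and $H_{k,t}\sim\cN(0,\theta v_k-s)$. This leaves $r_k$ unchanged. Let $N'_t\sim\cN(0,w-s)$, and take all the new variables to be independent of each other and of everything else. Define
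\[
V_t=X_t+N_t,\quad D_{k,t}=\hat Z_{k,t}+H_{k,t},\quad G_t=V_t+N'_t .
\]
Then $Y_{k,t}=V_t+D_{k,t}$, and $G$ is an auxiliary receiver~\cite{GohariNair} whose output is not fed back. Let
\[
T_t=(\Omega_\cA,W_\cB,V^{t-1},D_\cB^{t-1}).
\]
The variables $D_{k,t}$, $k\in\cB$, are independent of each other and of $(T_t,V_t)$.

Fix $k\in\cB$ with $v_k>w$, and let
\[
\Phi_t=I(W_k;Y_k^t,G_{t+1}^n|\Omega_\cA).
\]
Then $\Phi_0=I(W_k;G^n|\Omega_\cA)$ and $\Phi_n\ge nr_k$. With $O=(\Omega_\cA,Y_k^{t-1},G_{t+1}^n)$, the chain rule gives
\[
\Phi_t-\Phi_{t-1}=I(W_k;Y_{k,t}|O)-I(W_k;G_t|O).
\]
Now $W_k$, $O$ and $V_t$ are functions of $\Xi=(T_t,V_t,G_{t+1}^n)$, and $N'_t$ is independent of $\Xi$. Also, $I(D_{k,t};\Xi)\le I(D_{k,t};G^n|T_t,V_t)$. Apply Lemma~\ref{lem:swap} with $\alpha=(w-s)/(v_k-s)\le w/v_k$ and sum over $t$:
\begin{multline*}
\Big(1-\frac w{v_k}\Big)nr_k\le I(W_k;G^n|\Omega_\cA)\\
+\sum_tI(D_{k,t};G^n|T_t,V_t).
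\end{multline*}
Mutual information is superadditive over independent variables. So $n$ times the left side of \eqref{eq:outer} is at most
\begin{align}
&I(W_\cB;G^n|\Omega_\cA)+\sum_tI(D_{\cB,t};G^n|T_t,V_t)\notag\\
&\quad\stackrel{\text{(a)}}{=}I(T_{n+1};G^n|\Omega_\cA)-\sum_tI(V_t;G^n|T_t)\notag\\
&\quad\stackrel{\text{(b)}}{\le}h(G^n|\Omega_\cA)-\sum_th(G_t|T_t).\label{eq:two}
\end{align}
Step (a) is the chain rule, with $T_{t+1}=(T_t,V_t,D_{\cB,t})$. Step (b) uses $h(G^n|T_{n+1})=\sum_th(N'_t)$ and $I(V_t;G^n|T_t)\ge h(G_t|T_t)-h(N'_t)$.

The first term of \eqref{eq:two} equals $\frac n2\ln2\pi e(\psi(w,\cA)+w)$. If $s=0$, then $h(G_t|T_t)\ge h(N'_t)=\frac12\ln2\pi ew$ finishes the proof.

Suppose $s>0$, and write $\Omega=\Omega_{\cA\cup\cB}$. The variable $T_t$ is a function of $(\Omega,V^{t-1},H_\cB^n)$, and $H_\cB^n$ is independent of $(\Omega,V^n,G^n)$. Hence $h(G_t|T_t)\ge h(G_t|\Omega,V^{t-1})$. As in~\cite{ElGamal81}, apply the EPI at each $t$ and then the convexity of $x\mapsto\ln(e^x+b)$ for $b\ge0$. This gives
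\begin{align*}
\sum_th(G_t|T_t)&\ge\frac n2\ln\Big(e^{2h(V^n|\Omega)/n}+2\pi e(w-s)\Big)\\
&=\frac n2\ln2\pi e\big(\psi(s,\cA\cup\cB)+w\big).
\end{align*}
Substituting in \eqref{eq:two} proves \eqref{eq:outer}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We first record a consequence of \eqref{eq:power}. Suppose that all noise variances lie in $[v,\Lambda v]$ and that
\begin{equation}\label{eq:tail}
\sum_{k:\,v_k\ge w}r_k\le\ln\Big(1+\frac{2P}w\Big)\quad\text{for all }w\in[v,\Lambda v].
\end{equation}
Then $r/\gamma\in\cC(P)$ for $\gamma=4(1+\ln\Lambda)$. Indeed, the integrand of \eqref{eq:power} for $r/\gamma$ vanishes when $w\ge\Lambda v$. For smaller $w$, with $w'=\max\{w,v\}$, it is at most
\[
(1+2P/w')^{2/\gamma}-1\le4P/(\gamma w').
\]
The integral is therefore at most $4P(1+\ln\Lambda)/\gamma=P$.

Apply Lemma~\ref{lem:outer} with $\cA$ empty, $\cB$ the set of all receivers, $s=0$, and $w/2$ in place of $w$. This gives \eqref{eq:tail} for every $w>0$, so
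\begin{equation}\label{eq:four}
\Gamma(\Lambda,\nu)\le4(1+\ln\Lambda).
\end{equation}

Now let $\nu>0$ and $\rho=2+1/\nu$, so that $\rho>2$ and $\theta\rho\ge1$. For integers $b$, define
\[
\cB_b=\{k:\rho^b\le v_k<\rho^{b+1}\},\qquad\cA_b=\{k:v_k\ge\rho^b\},
\]
and let $p_b=\psi(\rho^{b-1},\cA_b)$. The sequence $p_b$ is nondecreasing and lies in $[0,P]$.

For $w\in[\rho^b,\rho^{b+1}]$, apply Lemma~\ref{lem:outer} with $\cA=\cA_{b+1}$, $\cB=\cB_b$, $s=\rho^{b-1}$, and $w/2$ in place of $w$. Since $\psi(w/2,\cA_{b+1})\le p_{b+2}$, we obtain
\begin{align*}
\sum_{k\in\cB_b:\,v_k\ge w}r_k&\le\ln\frac{p_{b+2}+w/2}{p_b+w/2}\\
&\le\ln\Big(1+\frac{2(p_{b+2}-p_b)}{p_b+w}\Big).
\end{align*}
This is \eqref{eq:tail} for a channel with power $p_{b+2}-p_b$ and noise variances $v_k+p_b$, $k\in\cB_b$. These variances lie in the interval $[p_b+\rho^b,p_b+\rho^{b+1}]$, whose endpoints have ratio at most $\rho$. So, with $\gamma=4(1+\ln\rho)$, the rates $r_k/\gamma$, $k\in\cB_b$, satisfy \eqref{eq:sup} for that channel, with powers that sum to at most $p_{b+2}-p_b$.

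Use these powers in the original channel for all even $b$, and give the odd blocks no power. The blocks below an even block $b$ then have total power at most $p_b$, and the overall power is at most $P$. By \eqref{eq:sup}, the vector equal to $r/\gamma$ on even blocks and zero elsewhere lies in $\cC(P)$. The same holds with even and odd exchanged. Time sharing gives $r/2\gamma\in\cC(P)$, so $\Gamma(\Lambda,\nu)\le8(1+\ln\rho)$. Together with \eqref{eq:four}, this completes the proof.
\end{IEEEproof}

\section{Perfect Feedback with Many Receivers}\label{sec:sato}

The channels used for the lower bound operate at very low power. With perfect feedback, the same scheme works at every power and gives explicit constants.

Keep the $m$ classes with variances $\sigma_1^2<\dots<\sigma_m^2$, and let $r_j$ now denote the total rate of class $j$. Sato's outer bound for the channel without feedback limits each set of receivers to the capacity of its strongest member. In terms of class rates it is
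\[
\cS(P)=\Big\{r\ge0:\ \sum_{i\ge j}r_i\le C(P/\sigma_j^2),\ \ j=1,\dots,m\Big\}.
\]

\begin{theorem}\label{thm:sato}
Let $\nu=0$.
\begin{enumerate}
\item[(a)] For every $r$ in the interior of $\cS(P)$ there is a $J_0$ such that, with $J\ge J_0$ receivers per class, every receiver of class $j$ can be given rate $r_j/J$.
\item[(b)] For any class sizes, the class rates of every point of $\cC_0(P)$ lie in $2\cS(2P)\subseteq4\cS(P)$.
\item[(c)] For every $\Lambda\ge1$,
\[
1+\ln\Lambda\le\Gamma(\Lambda,0)\le4(1+\ln\Lambda).
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(a) Choose $P'<P$ and $r'$ in the interior of $\cS(P')$ with $r'_j>r_j$ for all $j$. Fix $\epsilon>0$ with $(1-2\epsilon)r'_j>r_j$ for all $j$, and let $M_j=\lceil e^{\ell r'_j}\rceil$.

Draw the codewords $\mathbf x(u_1,\dots,u_m)$ independently, with i.i.d.\ Gaussian entries of variance slightly below $P'$. Replace by zero any codeword of energy above $\ell P'$. Given $u_1,\dots,u_{j-1}$, the remaining codewords form an ordinary random code of rate $\sum_{i\ge j}r'_i+o(1)<C(P'/\sigma_j^2)$. The expected sum of the $m$ error probabilities thus tends to zero. For large $\ell$, a single codebook meets the hypothesis of Lemma~\ref{lem:round} with $E=\ell P'$.

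For the previews, use $M$ equally spaced points on the unit circle, so that $d=2$ and $\kappa<1$. The constant $\mu$ does not depend on $\ell$. We can therefore fix $\ell$ so large that \eqref{eq:rate} exceeds $r_j$ for all $j$ and the power is at most $P$. Since $\nu=0$, condition \eqref{eq:J} then holds for all large $J$.

(b) This is \eqref{eq:tail} with $w=\sigma_j^2$, together with $C(2x)\le2C(x)$.

(c) The upper bound is \eqref{eq:four}. For the lower bound, let $\Lambda>1$ and $\sigma_j^2=\Lambda^{(j-1)/(m-1)}$, and put $\sigma_0^2=0$. Let $r$ be the corner of $\cS(P)$ at which all $m$ constraints are tight. Then
\[
\sum_j\sigma_j^2r_j=\sum_j(\sigma_j^2-\sigma_{j-1}^2)\,C(P/\sigma_j^2).
\]
As $P\to0$, this is $(g_m+o(1))P/2$, where
\[
g_m=1+(m-1)\big(1-\Lambda^{-1/(m-1)}\big).
\]
Part (a) and \eqref{eq:energy} give $\Gamma(\Lambda,0)\ge g_m$. Finally, $g_m\to1+\ln\Lambda$ as $m\to\infty$.
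\end{IEEEproof}

At the corner point used in (c), the integral in \eqref{eq:power} equals $g_mP$ exactly, for every $P$. Thus, at any power, feedback can save a factor arbitrarily close to $1+\ln\Lambda$. In particular, no constant $A$ satisfies $\cC_0(P)\subseteq\cC(AP)$ for all GBCs with independent noises.

\section{Conclusion}\label{sec:conc}

The factor-of-two bounds for Gaussian point-to-point and multiple-access channels have no counterpart, with any constant, for the capacity region of the GBC with independent noises. The largest gain is of order $1+\ln\min\{\Lambda,2+1/\nu\}$. With perfect feedback and many receivers at each noise level, the capacity region lies between Sato's region and four times that region.

Two questions remain. First, we have not found the exact constants in Theorems~\ref{thm:main} and~\ref{thm:sato}. Second, our bounds are tight in order as functions of $\Lambda$ and $\nu$, but not of $K$. Time sharing shows that the gain is at most $K$, while our construction gives $c\ln\ln K$. The scheme waits for a very rare noise event, so it needs enormously many receivers. It is open whether a comparable gain is possible with far fewer.

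\appendix

\begin{IEEEproof}[Proof of Lemma~\ref{lem:preview}]
Let $Q$ be the standard Gaussian tail function. We use the standard bounds
\[
Q(y)\le e^{-y^2/2},\qquad y\le-(\ln Q)'(y)\le y+1\qquad(y\ge0).
\]
After scaling by $1/\sigma$, receiver $k$ sees $\mathbf y_k=a\be_i+\mathbf z_k$, and the transmitter learns $\mathbf z_k+\mathbf f_k$. Here $\mathbf z_k\sim\cN(0,I)$ and $\mathbf f_k\sim\cN(0,\nu I)$.

Put $\lambda=\ln(3/\epsilon)$ and $\beta=1+2\sqrt\lambda$. Define $\zeta$ by $JQ(\zeta)=\lambda$, and let $x=\zeta-\beta/\zeta$. A large $c_0$ forces $J$ to be large, and $\zeta^2/\ln J\to2$ as $J\to\infty$. So we may assume that $1\le\ln J\le\zeta^2\le2\ln J$ and $x\ge\zeta/2$. Then \eqref{eq:J} gives $\nu\zeta^2\le2$ and $(1-\kappa)ax\ge\frac12\sqrt{c_0}\ln2M$. For $c_0$ large enough in terms of $\epsilon$, it follows that
\begin{equation}\label{eq:x}
(1-\kappa)ax\ge\ln M,\qquad(1-\kappa)x^2\ge4\ln(3M/\epsilon).
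\end{equation}

Receiver $k$ guesses the index $l$ that maximizes $\langle\mathbf y_k,\be_l\rangle$, provided that the maximum exceeds $x+a$. Otherwise it abstains. The transmitter selects the receiver $k^*$ that maximizes
\[
\omega_k=\langle\mathbf z_k+\mathbf f_k,\be_i\rangle/\sqrt{1+\nu}.
\]
Ties have probability zero.

(a) By the union bound and \eqref{eq:x}, a receiver guesses with probability at most
\begin{align*}
Q(x)+MQ\big(x+(1-\kappa)a\big)&\le Q(x)\big(1+Me^{-(1-\kappa)ax}\big)\\
&\le2Q(x).
\end{align*}
Moreover, $Q(x)\le Q(\zeta)e^{(\zeta+1)\beta/\zeta}\le\lambda e^{2\beta}/J$. So (a) holds with $\mu=2\lambda e^{2\beta}$.

(b) We may write
\[
\langle\mathbf z_k,\be_i\rangle=\frac{\omega_k+\sqrt\nu\,g_k}{\sqrt{1+\nu}},
\]
where all the $\omega_k$ and $g_k$ are independent standard Gaussians. We have $\Pr(\omega_{k^*}\le\zeta)=(1-\lambda/J)^J\le\epsilon/3$ and $\Pr(g_{k^*}<-\sqrt{2\lambda})\le\epsilon/3$. Outside these two events, $\nu\zeta^2\le2$ gives
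\[
\langle\mathbf z_{k^*},\be_i\rangle>\zeta-\nu\zeta/2-\sqrt{2\lambda\nu}\ge\zeta-\beta/\zeta=x .
\]
Thus $\tau=\langle\mathbf y_{k^*},\be_i\rangle>x+a$, and receiver $k^*$ makes a guess.

The component of $\mathbf z_{k^*}$ orthogonal to $\be_i$ is standard Gaussian and independent of all the $\omega_k$ and $g_k$. Condition on the latter variables. Let $l\ne i$ and $\kappa'=\langle\be_i,\be_l\rangle$. If $\kappa'=-1$, then $\langle\mathbf y_{k^*},\be_l\rangle=-\tau<\tau$. Otherwise, $\langle\mathbf y_{k^*},\be_l\rangle\ge\tau$ with probability
\[
Q\Big(\tau\sqrt{\tfrac{1-\kappa'}{1+\kappa'}}\Big)\le e^{-(1-\kappa)x^2/4}\le\frac{\epsilon}{3M},
\]
by \eqref{eq:x}. A union bound over $l$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:swap}]
By scaling, take $\sigma=1$. Let $N''\sim\cN(0,1-\alpha)$ be independent of everything else. Borell's reverse hypercontractive inequality~\cite{Borell} states that, for bounded measurable $f\ge0$,
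\begin{equation}\label{eq:borell}
\E\ln\E\big[f(N+N'')\,\big|\,N\big]\ge\frac{\ln\E\big[f(N+N'')^{1-\alpha}\big]}{1-\alpha}.
\end{equation}
This is the limit $q\downarrow0$ of $\|\mathsf Tf\|_q\ge\|f\|_{1-\alpha}$, where $\mathsf T$ is the Ornstein--Uhlenbeck operator with correlation $\sqrt\alpha$.

Let $p(w|o,y)=\Pr(W=w\,|\,O=o,V+D=y)$, and define
\[
\bar p(w|o,g)=\E\,p(w|o,g+N'').
\]
This is a probability mass function in $w$, so
\begin{equation}\label{eq:cross}
H(W|O,V+N)\le-\E\ln\bar p(W|O,V+N).
\end{equation}
Fix $\Xi=\xi$, let $(w,o,v)$ be the corresponding values of $(W,O,V)$, and take $f(z)=p(w|o,v+z)$. The left side of \eqref{eq:borell} is $\E\ln\bar p(w|o,v+N)$. Since $N+N''$ has the marginal law $P_D$ of $D$, the Donsker--Varadhan inequality bounds the right side of \eqref{eq:borell} from below by
\[
\E\big[\ln f(D)\,\big|\,\Xi=\xi\big]-\frac{D_{\rm KL}(P_{D|\Xi=\xi}\,\|\,P_D)}{1-\alpha}.
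\]
Averaging over $\xi$, and using the independence of $N$ and $\Xi$,
\[
\E\ln\bar p(W|O,V+N)\ge-H(W|O,V+D)-\frac{I(D;\Xi)}{1-\alpha}.
\]
Combining this with \eqref{eq:cross} proves the lemma.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Ebert} P.~M. Ebert, ``The capacity of the Gaussian channel with feedback,'' \emph{Bell Syst. Tech. J.}, vol.~49, 1970.

\bibitem{CoverPombra} T.~M. Cover and S.~Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, 1989.

\bibitem{Thomas} J.~A. Thomas, ``Feedback can at most double Gaussian multiple access channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~5, 1987.

\bibitem{Ordentlich} E.~Ordentlich, ``On the factor-of-two bound for Gaussian multiple-access channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, 1996.

\bibitem{Kramer21} G.~Kramer, ``Feedback gains for Gaussian massive multiple-access channels,'' arXiv:2105.03901, 2021.

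\bibitem{ElGamal81} A.~El~Gamal, ``The capacity of the physically degraded Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~4, 1981.

\bibitem{OzarowLeung} L.~H. Ozarow and S.~K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, 1984.

\bibitem{Kramer02} G.~Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.

\bibitem{AMF} E.~Ardestanizadeh, P.~Minero, and M.~Franceschetti, ``LQG control approach to Gaussian broadcast channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.

\bibitem{ShayevitzWigger} O.~Shayevitz and M.~Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~3, 2013.

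\bibitem{VenkPradhan} R.~Venkataramanan and S.~S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, 2013.

\bibitem{WuWigger} Y.~Wu and M.~Wigger, ``Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels,'' arXiv:1401.6219, 2014.

\bibitem{PillaiPrabhakaran} S.~R.~B. Pillai and V.~M. Prabhakaran, ``On the noisy feedback capacity of Gaussian broadcast channels,'' arXiv:1502.04806, 2015.

\bibitem{Ravi} A.~N. Ravi, S.~R.~B. Pillai, V.~Prabhakaran, and M.~Wigger, ``On the capacity enlargement of Gaussian broadcast channels with passive noisy feedback,'' arXiv:2009.08765, 2020.

\bibitem{GLSW} M.~Gastpar, A.~Lapidoth, Y.~Steinberg, and M.~Wigger, ``Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

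\bibitem{Sato} H.~Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{YaoJafar} Y.~Yao and S.~A. Jafar, ``The capacity region of the broadcast channel with non-signaling assistance,'' arXiv:2607.27434, 2026.

\bibitem{GT} L.~Georgiadis and L.~Tassiulas, ``Broadcast erasure channel with feedback: Capacity and algorithms,'' in \emph{Proc. NetCod}, 2009.

\bibitem{Wang} C.-C. Wang, ``On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.

\bibitem{KnoppHumblet} R.~Knopp and P.~A. Humblet, ``Information capacity and power control in single-cell multiuser communications,'' in \emph{Proc. IEEE ICC}, 1995.

\bibitem{Wu07} Y.~Wu, ``Broadcasting when receivers know some messages a priori,'' in \emph{Proc. IEEE ISIT}, 2007.

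\bibitem{KramerShamai} G.~Kramer and S.~Shamai, ``Capacity for classes of broadcast channels with receiver side information,'' in \emph{Proc. IEEE ITW}, 2007.

\bibitem{Bergmans} P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.

\bibitem{LvHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129, 2018.

\bibitem{LiuOzgur} J.~Liu and A.~\"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' arXiv:1811.11303, 2018.

\bibitem{ElGamalKim} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{GohariNair} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.

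\bibitem{Borell} C.~Borell, ``Positivity improving operators and hypercontractivity,'' \emph{Math. Z.}, vol.~180, 1982.

\end{thebibliography}
\end{document}
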